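\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewenvironment{proof}[1][Proof]
  {\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\Kah}{\mathcal K}
\newcommand{\Kd}{\overline{\mathcal K^\vee}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
{\Large\bf A Leibniz rule for the Laplacian and\\[2mm]
Verbitsky's vanishing theorem}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
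Let $L$ be a holomorphic line bundle with $c_1(L)\neq0$ on a compact
irreducible hyperk\"ahler manifold of complex dimension $2n$.
Verbitsky proved that the cohomology of $L$ is concentrated in
degrees $\leq n$, in degrees $\geq n$, or in degree $n$, according to
the position of $c_1(L)$ relative to the dual K\"ahler cone. We give
a short proof from the classical Bochner--Kodaira formula. When $L$
has negative degree, multiplication by the conjugate symplectic form
lowers the eigenvalues of the Dolbeault Laplacian, so it kills all
harmonic forms. In degrees below $n$ this multiplication is injective.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hyperk\"ahler manifolds and their K\"ahler classes}

\begin{definition}
A {\bf hyperk\"ahler structure} on a manifold $M$ consists of complex
structures $I,J,K$ with $IJ=-JI=K$ and a metric $g$ which is K\"ahler
for all three. A compact connected hyperk\"ahler manifold is
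{\bf irreducible} when $b_1(M)=0$ and $h^{2,0}(M,I)=1$.
\end{definition}

Throughout, $M$ is compact and irreducible. We regard it as a complex
manifold by means of $I$, and write $2n$ for its complex dimension.
The three K\"ahler forms are $\omega=\omega_I$, $\omega_J$ and
$\omega_K$. We put
\[
\sigma:=\omega_J-\ii\omega_K .
\]
This is the conjugate of the holomorphic symplectic form. It is a
parallel $(0,2)$-form, $\sigma^n$ has no zeros, and $\sigma$ spans the
harmonic $(0,2)$-forms because $h^{0,2}=1$. The metric is Ricci-flat
and the canonical bundle is trivial.

Besides textbook Hodge theory \cite{GH}, we quote two standard
results. The original proof uses both of them as well.

\begin{theorem}[Yau \cite{Yau}; see \cite{Bea}]\label{yau}
Every K\"ahler class on $M$ is the class of $\omega_I$ for some
hyperk\"ahler structure with the same complex structure $I$.
\end{theorem}

\begin{theorem}[Beauville \cite{Bea}, Fujiki \cite{Fuj}]\label{bbf}
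There are a symmetric bilinear form $q$ on $H^2(M,\R)$ and a constant
$a>0$ such that $\int_M\eta^{2n}=a\,q(\eta,\eta)^n$ for all $\eta$.
The form $q$ is non-degenerate on $H^{1,1}(M,\R)$, and
$q(\eta,\eta)>0$ for every K\"ahler class $\eta$.
\end{theorem}

One calls $q$ the {\bf Beauville--Bogomolov--Fujiki form}. The
logarithmic derivative of $\int_M(\omega+t\eta)^{2n}$ at $t=0$ gives
\begin{equation}\label{degree}
\frac{\int_M\eta\wedge\omega^{2n-1}}{\int_M\omega^{2n}}
=\frac{q(\eta,\omega)}{q(\omega,\omega)} .
\end{equation}

\begin{definition}
Let $\Kah\subset H^{1,1}(M,\R)$ be the open cone of K\"ahler classes.
The {\bf dual K\"ahler cone} $\Kah^\vee$ consists of the classes
$x\in H^{1,1}(M,\R)$ with $q(x,y)>0$ for all $y\in\Kah$.
\end{definition}

By \eqref{degree} we have $\omega\in\Kah^\vee$. Adding small positive
multiples of $\omega$, one sees that the closure of $\Kah^\vee$ is
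\begin{equation}\label{closure}
\Kd=\{x\in H^{1,1}(M,\R)\mid q(x,y)\geq0\text{ for all }y\in\Kah\}.
\end{equation}

\subsection{Verbitsky's vanishing theorems}

We reprove Theorems 1.7 and 1.8 of \cite{V07}.

\begin{theorem}[Verbitsky]\label{main}
Suppose that $M$ is a compact irreducible hyperk\"ahler manifold of
complex dimension $2n$. Every holomorphic line bundle $L$ on $M$ with
$c_1(L)\neq0$ has the following properties.
\begin{description}
\item[(i)] If $c_1(L)\in\Kd$, then $H^i(L)=0$ for $i>n$.
\item[(ii)] If $c_1(L)\in-\Kd$, then $H^i(L)=0$ for $i<n$.
\item[(iii)] If $c_1(L)\notin\Kd\cup-\Kd$, then $H^i(L)=0$ for
$i\neq n$.
\end{description}
\end{theorem}

\begin{proof}
See Subsection \ref{cones}.
\end{proof}

\begin{theorem}[Verbitsky]\label{rank}
Keep $M$ and $L$ as above, and fix a holomorphic vector bundle $B$ on
$M$. For all large $N$, statements (i)--(iii) hold with
$H^i(L^N\otimes B)$ in place of $H^i(L)$.
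\end{theorem}

\begin{proof}
See Subsection \ref{higher}.
\end{proof}

\subsection{The Leibniz rule and vanishing}

Give $L$ a Hermitian metric with harmonic curvature, and let $\Delta$
be the $\db$-Laplacian on $L$-valued $(0,p)$-forms. The
Bochner--Kodaira formula writes $\Delta$ as a connection Laplacian
plus a derivation defined by the curvature of $L$. The first summand
commutes with multiplication by the parallel form $\sigma$. The
derivation sends $\sigma$ to a harmonic $(0,2)$-form, which must be a
multiple of $\sigma$. The result is
\begin{equation}\label{shift}
\Delta(\sigma\wedge u)=\sigma\wedge(\Delta u+cu),\qquad
c=4\pi\,\frac{q(c_1(L),\omega)}{q(\omega,\omega)} .
\end{equation}
Suppose that $c<0$ and $u$ is harmonic. Since $\Delta$ has no negative
eigenvalue, $\sigma\wedge u=0$. For $p<n$ this forces $u=0$.
Theorem \ref{main} follows by varying the K\"ahler class and applying
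Serre duality.

The proof in \cite{V07} builds the quaternionic Dolbeault complex from
the $SU(2)$-weights of forms and identifies it with a bicomplex with
differentials $\db,\db_J$. It then uses K\"ahler identities for this
pair and a Lefschetz $\mathfrak{sl}(2)$-triple to compare their two
Laplacians, and evaluates the difference through the $SU(2)$-action on
$H^2(M)$. None of these constructions is needed here. Yang \cite{Yang}
later derived identities of the same kind in coordinates, and applied
them under positivity assumptions on the curvature.

Several ingredients are borrowed. The choice of metrics on $M$ and $L$
and the reduction in Subsection \ref{cones} come from \cite{V07}.
Lemma \ref{eigen} is the counterpart of Verbitsky's observation that
the weight $2$ part of a harmonic $(1,1)$-form is a multiple of
$\omega$. The case $c=0$ of \eqref{shift} belongs to his Lefschetz
theory for hyperholomorphic bundles \cite[\S4]{V96}. The principle that
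parallel tensors commute with Laplacians goes back to Chern and
Lichnerowicz; see \cite[\S1]{SW} for an account through Weitzenb\"ock
formulas, and \cite{LY} for a related use with twisted Dirac operators
on hyperk\"ahler manifolds. One could also extract \eqref{shift} from
the identities of \cite{V07}. The contribution of this note is that
\eqref{shift} follows directly from the Leibniz rule, and that it
suffices for the theorem.

\section{The Laplacian on $(0,p)$-forms}

\subsection{The Bochner--Kodaira formula}

Choose a local frame $\xi_1,\dots,\xi_{2n}$ of $(1,0)$-forms with
$\omega=\ii\sum\xi_j\wedge\bar\xi_j$, and let $e_1,\dots,e_{2n}$ be the
dual frame. Write $\varepsilon_j$ for exterior multiplication by
$\bar\xi_j$ and $\iota_j$ for contraction with $\bar e_j$, so that
$\iota_j\varepsilon_k+\varepsilon_k\iota_j=\delta_{jk}$. To a
$(1,1)$-form $\theta=\ii\sum\theta_{jk}\,\xi_j\wedge\bar\xi_k$ we attach
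the operator
\[
D_\theta:=\sum_{j,k}\theta_{jk}\,\varepsilon_k\iota_j .
\]
It is independent of the frame. It is a derivation of degree $0$ of
the algebra of $(0,*)$-forms, since each $\varepsilon_k\iota_j$ is one.
We use the same notation when the $\theta_{jk}$ are endomorphisms of a
vector bundle.

Let $E$ be a Hermitian holomorphic bundle on $M$ with Chern curvature
$\Theta_E$. On $E$-valued $(0,*)$-forms we have the Laplacian
$\Delta=\db\db^*+\db^*\db$ and the connection $\nabla$ induced by the
Levi-Civita and Chern connections. Put
$\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. The next formula
is classical \cite{Kod} and holds on any Ricci-flat K\"ahler manifold.
We recall its proof to fix the signs.

\begin{proposition}\label{bk}
With $\theta=\ii\Theta_E$, one has
$\Delta=-\sum_j\nabla^2_{e_j,\bar e_j}+D_\theta$.
\end{proposition}

\begin{proof}
On a K\"ahler manifold $\db=\sum\varepsilon_k\nabla_{\bar e_k}$ and
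$\db^*=-\sum\iota_j\nabla_{e_j}$. Hence
\begin{align*}
\Delta
&=-\sum_{j,k}\bigl(\iota_j\varepsilon_k\nabla^2_{e_j,\bar e_k}
   +\varepsilon_k\iota_j\nabla^2_{\bar e_k,e_j}\bigr)\\
&=-\sum_j\nabla^2_{e_j,\bar e_j}
   +\sum_{j,k}\varepsilon_k\iota_j\,R(e_j,\bar e_k),
\end{align*}
where $R$ is the curvature of $\nabla$. We have
$R(e_j,\bar e_k)=\theta_{jk}+\sum_{l,m}r_{jklm}\,\varepsilon_m\iota_l$,
where $r_{jklm}=g(R^{TM}(e_j,\bar e_k)e_l,\bar e_m)$. The terms
$\theta_{jk}$ contribute $D_\theta$. The others contribute
\[
\sum_{j,k,l}r_{jklj}\,\varepsilon_k\iota_l
-\sum_{j,k,l,m}r_{jklm}\,\varepsilon_k\varepsilon_m\iota_j\iota_l .
\]
The first sum vanishes because $\sum_jr_{jklj}$ is the Ricci tensor.
The second vanishes because $r_{jklm}$ is symmetric in $k$ and $m$, by
the Bianchi identity.
\end{proof}

\begin{corollary}\label{leibniz}
For every $E$-valued $(0,p)$-form $u$,
\[
\Delta(\sigma\wedge u)=\sigma\wedge\Delta u+(D_\theta\sigma)\wedge u ,
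\]
where $D_\theta\sigma$ is an $\End E$-valued $(0,2)$-form.
\end{corollary}

\begin{proof}
Multiplication by $\sigma$ commutes with $\nabla^2_{X,Y}$, because
$\nabla\sigma=0$. The operator $D_\theta$ obeys the Leibniz rule.
\end{proof}

\subsection{Two properties of the form $\sigma$}

\begin{lemma}\label{eigen}
If $\theta$ is a real harmonic $(1,1)$-form, then
$D_\theta\sigma=c\sigma$, where $c=2q(\theta,\omega)/q(\omega,\omega)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the adjoint of multiplication by $\omega$. At a given
point choose the frame so that
$\theta=\ii\sum\gamma_j\,\xi_j\wedge\bar\xi_j$. For a monomial
$\bar\xi_S=\bigwedge_{j\in S}\bar\xi_j$ we have
\begin{equation}\label{diag}
D_\theta\bar\xi_S=\Bigl(\sum_{j\in S}\gamma_j\Bigr)\bar\xi_S,\qquad
\Lambda(\theta\wedge\bar\xi_S)
=\Bigl(\sum_{j\notin S}\gamma_j\Bigr)\bar\xi_S .
\end{equation}
As $\Lambda\theta=\sum_j\gamma_j$, adding these gives
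\[
D_\theta\sigma=(\Lambda\theta)\,\sigma-\Lambda(\theta\wedge\sigma).
\]
The Hodge Laplacian of a K\"ahler metric commutes with multiplication
by the K\"ahler form and with its adjoint. So $\Lambda$ and the
multiplications by $\omega_J$ and $\omega_K$ all preserve harmonic
forms. It follows that $\Lambda\theta$ is constant and
$\Lambda(\theta\wedge\sigma)$ is harmonic. Thus $D_\theta\sigma$ is a
harmonic $(0,2)$-form, and equals $c\sigma$ for a constant $c$.

To find $c$, apply $D_\theta$ to the $(0,2n)$-form $\sigma^n$. The
Leibniz rule gives $nc\,\sigma^n$, while \eqref{diag} gives
$(\Lambda\theta)\sigma^n$. Hence $nc=\Lambda\theta$. Now integrate
$(\Lambda\theta)\,\omega^{2n}=2n\,\theta\wedge\omega^{2n-1}$ and use
\eqref{degree}.
\end{proof}

The second property is standard linear algebra, and so is its proof
(compare \cite[Chapter 1]{BGG}).

\begin{lemma}\label{inj}
Let $u$ be a $(0,p)$-form at a point of $M$, with $p<n$. If
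$\sigma\wedge u=0$, then $u=0$. The same holds for forms with values
in a vector bundle.
\end{lemma}

\begin{proof}
Working componentwise, we may take $u$ scalar. We show by induction on
$p$ that $\sigma^k\wedge u=0$ implies $u=0$ whenever $k+p\leq n$. For
$p=0$ this holds because $\sigma^n\neq0$. For $p>0$ and every $j$,
\[
0=\iota_j(\sigma^{k+1}\wedge u)
=(k+1)\,\iota_j\sigma\wedge\sigma^k\wedge u+\sigma^{k+1}\wedge\iota_ju
=\sigma^{k+1}\wedge\iota_ju .
\]
By induction all $\iota_ju$ vanish, so $u=0$.
\end{proof}

\section{Proofs of the vanishing theorems}

\subsection{Line bundles of negative degree}

\begin{proposition}\label{negative}
Let $L$ be a holomorphic line bundle on $M$ with $q(c_1(L),y)<0$ for
some K\"ahler class $y$. Then $H^p(L)=0$ for $p<n$.
\end{proposition}

\begin{proof}
By Theorem \ref{yau} we may assume that $y=[\omega]$. By the
$\partial\db$-lemma, $L$ has a Hermitian metric for which
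$\theta=\ii\Theta_L$ is the harmonic representative of $2\pi c_1(L)$.
Lemma \ref{eigen} gives $D_\theta\sigma=c\sigma$ with $c<0$.

Represent a class in $H^p(L)$ by an $L$-valued $(0,p)$-form $u$ with
$\Delta u=0$. Corollary \ref{leibniz} yields, for the $L^2$ product,
\[
0\leq\bigl(\Delta(\sigma\wedge u),\sigma\wedge u\bigr)
=c\,\|\sigma\wedge u\|^2 .
\]
Hence $\sigma\wedge u=0$, and $u=0$ by Lemma \ref{inj}.
\end{proof}

\subsection{Varying the K\"ahler class}\label{cones}

\begin{proof}[Proof of Theorem \ref{main}]
In view of \eqref{closure}, Proposition \ref{negative} says that
\begin{equation}\label{low}
c_1(L)\notin\Kd\quad\Longrightarrow\quad H^i(L)=0\ \text{ for }i<n .
\end{equation}
Apply this to $L^*$. Serre duality, $H^i(L)^*\cong H^{2n-i}(L^*)$, turns
the result into
\begin{equation}\label{high}
c_1(L)\notin-\Kd\quad\Longrightarrow\quad H^i(L)=0\ \text{ for }i>n .
\end{equation}
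Together these prove (iii). A class in $\Kd\cap-\Kd$ is $q$-orthogonal
to the non-empty open set $\Kah$, so it is zero by non-degeneracy.
Therefore $c_1(L)$ lies in at most one of the two cones. Now (i)
follows from \eqref{high}, and (ii) from \eqref{low}.
\end{proof}

\subsection{Twisting by a vector bundle}\label{higher}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that $c_1(L)\notin\Kd$. Choose the metrics on $M$ and $L$ as in
the proof of Proposition \ref{negative}, with the same constant $c<0$.
Fix any Hermitian metric on $B$, and put $\theta_B=\ii\Theta_B$ and
$\beta=D_{\theta_B}\sigma$. By Lemma \ref{inj} and compactness, there
is a constant $C$ such that
\[
|\beta\wedge u|\leq C\,|\sigma\wedge u|
\]
pointwise, for all $B$-valued $(0,p)$-forms $u$ with $p<n$. Tensoring
with a Hermitian line bundle does not affect this inequality, so it
holds on $L^N\otimes B$ with the same $C$ for every $N$.

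Let $u$ be a harmonic $(0,p)$-form with values in $L^N\otimes B$, where
$p<n$. Corollary \ref{leibniz} gives
$\Delta(\sigma\wedge u)=Nc\,\sigma\wedge u+\beta\wedge u$, whence
\[
0\leq\bigl(\Delta(\sigma\wedge u),\sigma\wedge u\bigr)
\leq(Nc+C)\,\|\sigma\wedge u\|^2 .
\]
For $N>C/|c|$ we get $\sigma\wedge u=0$, and so $u=0$. This is
\eqref{low} for the groups $H^i(L^N\otimes B)$. Applying it to $L^*$
and $B^*$ and using Serre duality gives \eqref{high} for the same
groups, for large $N$. The three cases follow as in
Subsection \ref{cones}.
\end{proof}

\end{document}
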